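# The duality problem for scaffolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin conjectured that an implication between planar scaffold equations which holds in all association schemes remains true under planar duality. We disprove this conjecture, even for implications that only concern vanishing parameters. We also determine the symmetric schemes in which all identities can be dualized: they are exactly those whose planar scaffolds of order two are symmetric matrices. This class contains all distance-transitive graphs, but not all strongly regular graphs.

## 1. Introduction

Delsarte [Del73] organized the theory of association schemes around a formal duality. The Bose–Mesner algebra carries the matrix product and the entrywise product. Exchanging them exchanges the adjacency matrices $A_i$ with the primitive idempotents $E_i$, and the intersection numbers $p_{ij}^k$ with the Krein parameters $q_{ij}^k$. A dual scheme need not exist. Nevertheless, many theorems on intersection numbers have counterparts for Krein parameters, proved by dualizing a computation with tensor diagrams; see for instance [Suz98]. The same diagrams occur in Jaeger's work on spin models [Jae95].

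Martin [Mar21] named these tensors *scaffolds* and conjectured that dualization always succeeds. If $S$ is a planar scaffold with weights $A_i$, let $n(S)$ be its number of nodes, and let $S^\dagger$ be the scaffold on the dual graph with weights $E_i$. The *dual* of an equation $\sum_t b_tS_t=0$ is
$$\sum_t b_t\,|X|^{n(S_t)}\,S_t^\dagger=0,$$
where $X$ is the point set of the scheme.

**Conjecture 1.1** (Martin, 2021). *Suppose that an implication between planar scaffold equations with weights in $\{A_0,\dots,A_c\}$ holds in all association schemes with at least $c$ classes. Then so does the dual implication.*

The powers of $|X|$ were supplied by Liang, Tan, Tanaka and Wang [LTTW21], who also allow inequations. They proved the conjecture within the class of translation schemes. They also noted a special case: the tensor $S^\dagger$ should not depend on the drawing of $S$. We show that for symmetric schemes this is the only obstruction to dualizing an *identity*, by which we mean an equation that holds in all schemes with at least $c$ classes.

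**Definition 1.2.** A symmetric association scheme has *property $(S)$* if every planar scaffold of order two is a symmetric matrix.

**Main Theorem.** *A symmetric association scheme satisfies the duals of all identities if and only if it has property $(S)$. Conjecture 1.1 is false in each of the following ways.*

1. *The dual of an identity fails in a strongly regular graph on $25$ vertices.*
2. *The dual of a valid implication with the single hypothesis $p_{11}^2=0$ fails in the line graph of the Petersen graph.*
3. *The dual of a valid implication between vanishing intersection numbers of symmetric relations fails in a scheme on $32$ points.*

*The schemes in (2) and (3) have property $(S)$.*

If arbitrary coefficients are admitted, there is a cheap objection to the conjecture: the hypothesis $p_{11}^1=20/9$ is never met, while the Petersen graph has $q_{11}^1=20/9$. Our examples are of a different kind. Their hypotheses can be satisfied, all coefficients are $\pm1$, and the terms of each equation have the same number of nodes. So they refute the formulations of both [Mar21] and [LTTW21].

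A permutation group is *generously transitive* if any two points are exchanged by one of its elements. Scaffolds are invariant under automorphisms, so we obtain a duality theorem beyond translation schemes.

**Corollary 1.3.** *The dual of every identity holds in every scheme with a generously transitive automorphism group, and in particular in every distance-transitive graph.*

The closest earlier result on the independence of the drawing is due to Goodall, Regts and Vena [GRV16], who relate matroid invariance of homomorphism counts to generous transitivity. The main additional work here is to show that four local rules account for all identities. For this we place a parity construction, in the manner of Cai, Fürer and Immerman [CFI92] and Roberson [Rob22], inside a translation scheme.

## 2. Preliminary

We refer to [BCN89] for association schemes and follow the conventions of [LTTW21] for scaffolds.

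All schemes are finite and commutative. Their relations $R_i$ and eigenspaces $V_i$ may be numbered arbitrarily, subject to $A_0=I$ and $E_0=J/|X|$. We write $k_i$ for the valency of $R_i$ and $m_i=\dim V_i$. In a symmetric scheme, $q_{ij}^k=0$ if and only if the pointwise products of $V_i$ with $V_j$ are orthogonal to $V_k$.

**Definition 2.1** (Scaffolds). Let $G$ be a digraph with roots $r_1,\dots,r_\ell$, where loops and multiple edges are allowed. Give each edge $e$ a weight $W_e$ in the Bose–Mesner algebra. The associated *scaffold of order $\ell$* is
$$\sum_{\varphi:V(G)\to X}\ \prod_{e=(u,v)}W_e(\varphi(u),\varphi(v))\ \ \varphi(r_1)\otimes\cdots\otimes\varphi(r_\ell)\ \in(\mathbb C^X)^{\otimes\ell}.$$
It is *planar* if $G$ is connected and is drawn without crossings in a disc, with distinct roots in clockwise order on the boundary. Scaffolds of order $0$, $1$ and $2$ are numbers, vectors and matrices.

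**Definition 2.2** (Duals). Let $S$ be a planar scaffold with weights $A_i$. The nodes of $S^\dagger$ are the faces of $S$, and its roots are the faces along the $\ell$ boundary arcs. Each edge of weight $A_i$ is turned clockwise through a right angle and receives the weight $E_i$.

Directions play no role in a symmetric scheme. For scaffolds of order two, series and parallel composition give the matrix product and the entrywise product $\circ$, and duality exchanges the two compositions. In a symmetric scheme, the triangle with three roots and weights $A_i,A_j,A_k$ vanishes exactly when $p_{ij}^k=0$. Its dual is a star, which vanishes exactly when $q_{ij}^k=0$ [CGS78].

We count two vertices joined by at least two edges as a $2$-connected graph. A $2$-connected graph is *series-parallel* if it contains no subdivision of $K_4$. We use two classical results.

**Proposition 2.3.**

1. [Whi33] *An isomorphism between the cycle matroids of two $2$-connected graphs is induced by a sequence of twists about two-vertex separations.*
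2. [Duf65] *If $e$ is an edge of a series-parallel graph $G$, then $G-e$, rooted at the ends of $e$, is built from single edges by series and parallel composition.*

By (2), a scaffold on such a graph $G-e$ lies in the Bose–Mesner algebra, and so does its dual.

**Remark.** Take a partition of a finite $\mathbb F_2$-vector space $B$ in which $\{0\}$ is a part. If the indicator functions of the parts span a convolution algebra, then the part containing $x+y$ defines a symmetric scheme on $B$. We call it a *binary scheme*. It has property $(S)$, since translation by $x+y$ exchanges $x$ and $y$. The following standard constructions preserve binary schemes:

- the direct product;
- the wreath product on $B\oplus\mathbb F_2^r$, whose parts are those of $B$ together with the complement of $B$;
- the symmetrized power on $B^N$, where the part of a vector records how many of its coordinates lie in each part of $B$ [Del73].

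## 3. The duality property of association schemes

Fix $c\ge1$. A *labelled graph* is a connected planar graph with edge labels in $\{0,\dots,c\}$. Two labelled graphs are *equivalent* if their cycle matroids are isomorphic by a map preserving labels. Let $G$ be a labelled graph with $n$ vertices, drawn in the plane, and let $S$ be the corresponding scaffold of order zero in a symmetric scheme. Put
$$\alpha(G)=|X|^{-1}S,\qquad \beta(G)=|X|^{n-2}S^\dagger .$$
For a single edge $\epsilon_i$ labelled $i$, we have $\alpha(\epsilon_i)=k_i$ and $\beta(\epsilon_i)=m_i$. Both are nonzero.

**Proposition 3.1.** *In a scheme with property $(S)$, both $\gamma=\alpha$ and $\gamma=\beta$ obey the following rules.*

- **(R1)** *The value $\gamma(G)$ depends only on the equivalence class of $G$. It is multiplicative over blocks, and equals $1$ on a single vertex.*
- **(R2)** *A loop labelled $i$ has value $\delta_{i0}$. Contracting a non-loop edge labelled $0$ does not change $\gamma$.*
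- **(R3)** *The digon labelled $i,j$ has value $\delta_{ij}\gamma(\epsilon_i)$.*
- **(R4)** *Suppose that $G$ is the union of $2$-connected graphs $G_1,G_2$ sharing only an edge $e$ and its ends. If $e$ has label $i$ and $G_1$ is series-parallel, then $\gamma(G)\gamma(\epsilon_i)=\gamma(G_1)\gamma(G_2)$.*

**Proof.** Let $v$ be a planar scaffold of order one. Attaching a second root by an edge of weight $J$ gives the matrix $v\mathbf 1^{\mathsf T}$. This is symmetric, so $v$ is constant. Hence a planar scaffold of order zero, divided by $|X|$, is multiplicative over blocks.

Each side of a two-vertex separation of a $2$-connected planar graph is a planar scaffold of order two. These are symmetric, so a twist does not change the value. By Proposition 2.3(1), a planar scaffold of order zero depends only on its weighted cycle matroid. This proves (R1) for $\alpha$. It also proves (R1) for $\beta$, because the dual graph has the dual matroid and $n-1$ is the rank of the matroid of $G$.

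Rule (R2) follows from $A_0=I$, $E_0=J/|X|$ and $\mathbf 1^{\mathsf T}E_i\mathbf 1=\delta_{i0}|X|$. Rule (R3) follows from $A_i\circ A_j=\delta_{ij}A_i$ and $\operatorname{tr}(E_iE_j)=\delta_{ij}m_i$.

In (R4), the matrix of $G_1-e$ lies in the Bose–Mesner algebra. It therefore takes the constant value $\alpha(G_1)/k_i$ on $R_i$, which gives the rule for $\alpha$.

For $\beta$, draw $G_1$ and $G_2$ on opposite sides of $e$. Let $M_1,M_2$ be the duals of the two-rooted graphs $G_1-e$ and $G_2-e$. The duals of $G$, $G_1$ and $G_2$ have the values
$$\operatorname{tr}(M_1E_iM_2),\qquad \operatorname{tr}(M_1E_i),\qquad \operatorname{tr}(E_iM_2).$$
Since $M_1$ lies in the Bose–Mesner algebra, $M_1E_i=m_i^{-1}\operatorname{tr}(M_1E_i)E_i$. The exponent $n-2$ is additive under the gluing, so (R4) follows. ∎

**Notation 3.2.** An *atom* is a simple $2$-connected labelled graph with no label $0$ and no decomposition as in (R4). A *monomial* is a formal product
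$$\mu=\prod_{i=1}^c\epsilon_i^{\,n_i}\prod_F F^{\,a_F},\qquad n_i\in\mathbb Z,\quad a_F\in\mathbb Z_{\ge0},$$
over finitely many equivalence classes of atoms. We extend $\alpha$ and $\beta$ multiplicatively to monomials.

By induction on the number of edges, the rules reduce every labelled graph $G$ to zero or to a monomial whose atoms have at most $|E(G)|$ edges. Here parallel edges are removed by (R3), and by (R4) with $G_1$ a digon. We fix one reduction $\mu_G$ for each $G$. Then
$$\alpha(G)=\alpha(\mu_G),\qquad\beta(G)=\beta(\mu_G)\tag{3.1}$$
in every scheme with property $(S)$.

We will show that the monomials are linearly independent as functions on binary schemes. The first step attaches a scheme to each atom.

**Lemma 3.3.** *Let $F$ be an atom and $e_0\in E(F)$. There is a binary scheme with two families $(D_e^0)_{e\in E(F)}$ and $(D_e^1)_{e\in E(F)}$, each consisting of distinct parts, with the following properties. Given a loopless graph $H$ and a map $\lambda:E(H)\to E(F)$, let $N^\varepsilon(H,\lambda)$ count the maps $\varphi$ from $V(H)$ to the scheme such that $\varphi(u)+\varphi(v)\in D^\varepsilon_{\lambda(uv)}$ for all edges $uv$.*

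1. *$N^1(H,\lambda)$ is either $0$ or $N^0(H,\lambda)$.*
2. *If $|E(H)|\le|E(F)|$ and the two counts differ, then $\lambda$ is an isomorphism of cycle matroids.*
3. *$N^0(F,\mathrm{id})>0=N^1(F,\mathrm{id})$.*

**Proof.** Identify sets with vectors over $\mathbb F_2$. Let $T=\mathbb F_2^{V(F)}$, let $\partial:\mathbb F_2^{E(F)}\to T$ be the boundary map, and let $Z=\ker\partial$. Write $s_e\in Z^*$ for the coordinate at $e$. It is nonzero because $e$ lies on a cycle. For $P\subseteq E(F)$, define
$$\tau(P)=\sum_{e\in P}\partial e\otimes s_e\ \in\ T\otimes Z^*.$$
As a map $Z\to T$, this is $z\mapsto\partial(z\cap P)$. Any two edges of $F$ lie on a common cycle. Consequently:

> $(*)$ If no set in the image of $\tau(P)$ contains the vertex $w$, then $P$ contains all or none of the edges at $w$.

In particular, $\tau(P)=0$ exactly when $P=\varnothing$ or $P=E(F)$.

Call $P$ *thin* if it meets at most one of the six branch paths of each subdivision of $K_4$ in $F$. Single edges are thin, and so are subsets of thin sets.

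**Claim.** *If $P,P'$ are thin and $\tau(P+P')$ has rank at most one, then $P+P'$ is thin.*

Otherwise $Q=P+P'$ meets exactly two branch paths $\pi,\pi'$ of some subdivision. This subdivision has a cycle containing $\pi$ but not $\pi'$, and another containing $\pi'$ but not $\pi$. Thus $\partial(Q\cap\pi)$ and $\partial(Q\cap\pi')$ lie in the image of $\tau(Q)$. Both are nonzero, so they are equal. Then $Q\cap(\pi\cup\pi')$ is a nonzero element of $Z$ contained in a forest. This contradiction proves the claim.

For $\xi\in T$, put
$$\Sigma(\xi)=\{s\in Z^*:\ \xi\otimes s=\tau(P)\text{ for some thin }P\}.$$
We have $\Sigma(0)=Z^*$. By the claim, $\Sigma(\xi)$ is a subspace and $\Sigma(\xi)\cap\Sigma(\xi')\subseteq\Sigma(\xi+\xi')$. Hence the annihilators $U(\xi)=\Sigma(\xi)^\perp\subseteq Z$ satisfy
$$U(0)=0,\qquad U(\xi+\xi')\subseteq U(\xi)+U(\xi').\tag{3.2}$$
Partition $T\oplus Z$ into the sets $\{\xi\}\times(z+U(\xi))$. The convolution of two parts is a multiple of the indicator of a set $\{\xi+\xi'\}\times(z+U(\xi)+U(\xi'))$. By (3.2), this set is a union of parts. So the partition is a binary scheme.

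We next show that $\Sigma(\partial e)=\{0,s_e\}$ for every edge $e$. Suppose that $\tau(P)=\partial e\otimes s$ with $P$ thin. After adding $s_e$ to $s$ if necessary, we may assume $e\notin P$. If $P$ is $\varnothing$ or $E(F)-e$, then $s$ is $0$ or $s_e$.

Otherwise, $(*)$ shows that the graphs $G_1=P+e$ and $G_2=E(F)\setminus P$ share only $e$ and its ends. Both are $2$-connected because $F$ is. A subdivision of $K_4$ in $G_1$ would have at least five branch paths meeting $P$, so $G_1$ is series-parallel. This is impossible, since $F$ is an atom.

It follows that the sets
$$D_e^\varepsilon=\{\partial e\}\times\{z\in Z:\ s_e(z)=\varepsilon\,\delta_{e,e_0}\}$$
are parts. They are distinct for distinct $e$ because $F$ is simple. Writing $\varphi(v)=(x_v,z_v)$, we see that $N^\varepsilon(H,\lambda)$ counts the solutions of
$$x_u+x_v=\partial\lambda(h),\qquad s_{\lambda(h)}(z_u+z_v)=\varepsilon\,\delta_{\lambda(h),e_0}\qquad(h=uv\in E(H)).\tag{3.3}$$
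The equations in $z$ are homogeneous when $\varepsilon=0$, which proves (1).

Suppose that the counts differ. Then the equations in $x$ have a solution, and the equations in $z$ are inconsistent for $\varepsilon=1$. So there is a set $Q\subseteq E(H)$, with an odd number of edges mapped to $e_0$, such that
$$\sum_{h\in Q,\ h\ni v}s_{\lambda(h)}=0\qquad\text{for all }v\in V(H).\tag{3.4}$$
Tensoring with $x_v$ and summing over $v$ gives $\sum_{h\in Q}\partial\lambda(h)\otimes s_{\lambda(h)}=0$. The set of edges of $F$ with an odd number of preimages in $Q$ is therefore a nonzero element of $\ker\tau$. Hence it is $E(F)$.

If $|E(H)|\le|E(F)|$, then $Q=E(H)$ and $\lambda$ is bijective. The equations in $x$ show that $\lambda$ maps the cycle space of $H$ into $Z$. Equation (3.4) shows that $\lambda^{-1}$ maps $Z$ into the cycle space of $H$. This proves (2).

For (3), the choice $x_v=v$, $z_v=0$ solves (3.3) when $\varepsilon=0$. When $\varepsilon=1$, adding all the equations in $z$ gives $0=1$. ∎

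Lemma 3.3 uses a different relation for each edge of $F$. We must now merge the edges of each label into a single relation.

Fix $M\ge1$. A *test* is a binary scheme with a choice of one part for each label $1,\dots,c$, such that $\alpha(G)>0$ for every simple labelled graph $G$ with at most $M$ edges and no label $0$. It is *proper* if the chosen parts are distinct and different from $\{0\}$. The direct product of two tests is a test, and $\alpha$ is multiplicative under this product. The product is proper if one factor is.

**Lemma 3.4.** *Distinct monomials whose atoms have at most $M$ edges are linearly independent as functions $\alpha(\mu)$ on proper tests.*

**Proof.** We construct two kinds of tests.

*Hamming tests.* Let $w_1,\dots,w_c$ be positive integers, let $N>M\max w_i$, and let $q=2^r>M$. In the Hamming scheme $H(N,q)$, assign distance $N-w_i$ to label $i$. Given a simple graph $G$, reserve $w_i$ separate coordinates for each edge labelled $i$. In these coordinates, identify the ends of that edge and keep all other vertices distinct. In the unreserved coordinates, keep all vertices distinct. This shows that $\alpha(G)>0$. The test is proper when $w_i=i$, and its valencies are
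$$k_i=\binom N{w_i}(q-1)^{N-w_i}.\tag{3.5}$$

*Tests attached to an atom.* Let $F$ be an atom with at most $M$ edges, and let $E_i(F)$ be its set of edges labelled $i$. Take the wreath product of the scheme of Lemma 3.3 with $\mathbb F_2^r$, where $2^r>M$, and call the new part $O$. Then take the symmetrized power with $N=M^2+1$.

For $\varepsilon\in\{0,1\}$, assign to label $i$ the following part: the vectors with exactly one coordinate in $D_e^\varepsilon$ for each $e\in E_i(F)$, and all other coordinates in $O$. Write $\alpha^\varepsilon$ for the resulting function.

To compute $\alpha^\varepsilon(G)$, first choose for each edge of $G$ labelled $i$ an injection $E_i(F)\to\{1,\dots,N\}$. It records the positions of the coordinates outside $O$. For each coordinate $j$, these choices determine a spanning subgraph $H_j$, formed by the edges using $j$, and a label-preserving map $\lambda_j:E(H_j)\to E(F)$. Then
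$$|X|\,\alpha^\varepsilon(G)=\sum_{\text{choices}}\ \prod_{j=1}^N N^\varepsilon(H_j,\lambda_j)\,C(H_j).\tag{3.6}$$
Here $C(H_j)$ counts the maps $V(G)\to\mathbb F_2^r$ for which the edges with equal values at their ends are exactly those of $H_j$.

Let $G$ be simple with at most $M$ edges. There is a choice in which every $H_j$ has at most one edge, and its term is positive. So both assignments are tests. By Lemma 3.3(2),
$$\alpha^0(G)=\alpha^1(G)\quad\text{if }|E(G)|\le|E(F)|\text{ and }G\text{ is not equivalent to }F.\tag{3.7}$$
For $G=F$, take $(H_1,\lambda_1)=(F,\mathrm{id})$ and let every other $H_j$ have at most one edge. This term is positive for $\varepsilon=0$ and zero for $\varepsilon=1$. By Lemma 3.3(1), no term of (3.6) increases with $\varepsilon$. Thus
$$\alpha^0(F)>\alpha^1(F).\tag{3.8}$$

Now let $\mu\ne\mu'$ be two monomials. If their exponents differ at some atom, choose such an atom $F$ with the most edges. By (3.7) and (3.8), the ratio $\alpha(\mu)/\alpha(\mu')$ takes different values on the two tests attached to $F$.

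Otherwise the ratio is $\prod k_i^{n_i}$ with some $n_i\ne0$. Fix $N>2M$ and choose $w\in\{1,2\}^c$ with $\sum n_i(N-w_i)\ne0$. By (3.5), the ratio varies with $q$.

So distinct monomials are distinct positive multiplicative functions on tests. By Dedekind's lemma on characters, they are linearly independent. Finally, suppose that a linear relation holds on proper tests. Apply it to the product of an arbitrary test with one fixed proper test. This gives a relation on all tests, with each coefficient multiplied by a positive number. Hence all coefficients vanish. ∎

**Theorem 3.5.** *For a symmetric association scheme, the following are equivalent.*

1. *The dual of every identity holds, for every $c$ up to the number of classes.*
2. *The dual of a planar scaffold of order zero does not depend on the drawing.*
3. *The scheme has property $(S)$.*

**Proof.** (1)⇒(2). Two drawings of the same weighted graph define the same scaffold, and this equality is an identity.

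(2)⇒(3). Let $W$ be a planar scaffold of order two. By linearity, we may assume that its weights are primitive idempotents. Then $W$ is real, and $W=D^\dagger$ for a planar scaffold $D$. Join two copies of $D$ at corresponding roots. The copies can be drawn side by side either as translates or as mirror images. The two duals are $\operatorname{tr}(W^2)$ and $\operatorname{tr}(WW^{\mathsf T})$. They are equal, so $\|W-W^{\mathsf T}\|^2=0$.

(3)⇒(1). First take an identity of order zero, say $\sum_t b_t\alpha(G_t)=0$. Let $M$ bound the numbers of edges of the $G_t$. The identity holds on every proper test, since its chosen parts can be numbered $1,\dots,c$. By (3.1) and Lemma 3.4, the formal sum $\sum_t b_t\mu_{G_t}$ is zero. Applying $\beta$ in the given scheme yields $\sum_t b_t\beta(G_t)=0$. This is the dual equation divided by $|X|^2$.

Now let $\sum_t b_tS_t=0$ be an identity of order $\ell>0$. Glue the discs of $S_t$ and $S_u$ along their boundaries, matching the roots. We obtain a connected graph $G_{tu}$ on the sphere with $n(S_t)+n(S_u)-\ell$ vertices. Its dual is obtained by gluing the two dual graphs at their roots. In every symmetric scheme we therefore have
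$$\Big\|\sum_t b_tS_t\Big\|^2=|X|\sum_{t,u}b_t\overline{b_u}\,\alpha(G_{tu}),$$
$$\Big\|\sum_t b_t|X|^{n(S_t)}S_t^\dagger\Big\|^2=|X|^{\ell+2}\sum_{t,u}b_t\overline{b_u}\,\beta(G_{tu}).$$
The first expression vanishes on all proper tests. By the argument for order zero, the second vanishes in the given scheme. ∎

It remains to give the three counterexamples.

**Theorem 3.6.** *Conjecture 1.1 fails in each of the ways listed in the Main Theorem.*

**Proof.** **(1) No hypotheses.** Consider the graph with roots $r_1,r_2$, inner nodes $u,v,w$, and edges
$$r_1r_2,\quad r_1w,\quad wu,\quad wv,\quad uv,\quad ur_2,\quad vr_2,$$
all of weight $A_1$. The edge $r_1r_2$ can be drawn on either side of the rest, and the two scaffolds are equal in every scheme. In a symmetric scheme, the dual equation is
$$E_1W=WE_1,\tag{3.9}$$
where $W$ is the scaffold on $K_4$ with two roots and all weights $E_1$.

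Take the Latin square
$$\begin{matrix}1&2&3&4&5\\2&1&4&5&3\\3&5&1&2&4\\4&3&5&1&2\\5&4&2&3&1\end{matrix}$$
and join two cells if they share a row, a column or a symbol. This graph is strongly regular with parameters $(25,12,5,6)$. Let $A$ be its adjacency matrix, and let $E_1=(5A+15I-3J)/25$ be the idempotent for the eigenvalue $2$.

Let $\kappa(x)$ be the number of $4$-cliques containing $x$. Expand $W\mathbf 1$ in the six edge weights. A weight $I$ or $J$ contracts or deletes an edge of $K_4$. The resulting graph is series-parallel, so such a term is a constant vector. Hence
$$E_1W\mathbf 1=6\cdot5^{-6}E_1\kappa.$$

A $4$-clique either lies in one row, column or symbol class, or is a $2\times2$ Latin subsquare. Each cell lies in $12$ cliques of the first kind. Row $1$ forms exactly one subsquare with each other row. Row $2$ differs from each of rows $3,4,5$ by a $5$-cycle, so it forms none with them. Thus $\kappa$ sums to $68$ on row $1$ and to $62$ on row $2$.

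The difference of the indicators of these rows lies in $V_1$, so $E_1\kappa\ne0$. Since $WE_1\mathbf 1=0$, equation (3.9) fails.

**(2) One hypothesis.** Let $\Delta$ be the triangle with three roots and weights $A_1,A_1,A_2$ whose vanishing expresses $p_{11}^2=0$. Obtain $K$ by adding an inner node, joined to each root with weight $A_2$. Each entry of $K$ is a multiple of the corresponding entry of $\Delta$. So $\Delta=0$ implies $K=0$ in every scheme. The dual $K^\dagger$ is a triangle with all weights $E_2$, joined to the roots by three legs of weights $E_1,E_1,E_2$.

Let $X$ be the edge set of the Petersen graph, so that a point of $X$ consists of two disjoint $2$-subsets of $\{1,\dots,5\}$. The line graph is distance-transitive with spectrum $4^1,(-1)^4,2^5,(-2)^5$ [BCN89]. Let $A$ be its adjacency matrix, and let $E_1,E_2,E_3$ belong to $-1,2,-2$.

Let $X_a$ be the set of three points omitting the symbol $a$. Two distinct fibres $X_a,X_b$ are joined by a perfect matching, with matrix $\Pi_{ab}$. The functions constant on fibres thus form $V_0\oplus V_1$. They are closed under multiplication, so $q_{11}^2=0$ and $\Delta^\dagger=0$.

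Put $P=I_3-J_3/3$. Since $E_2=\frac14(A+2I)(I-E_0-E_1)$, the matrix $E_2$ has diagonal blocks $P/2$ and off-diagonal blocks $\Pi_{ab}P/4$. For $a\ne b$, define
$$t_{ab}(z)=\sum_{x\in X_a,\ y\in X_b}E_2(z,x)E_2(x,y)E_2(y,z).$$
Let $\nu_{ab}(z)$ be $1$ if $\{a,b\}$ is one of the two subsets of $z$, and $0$ otherwise.

On $X_a\cup X_b$ we have $t_{ab}=1/48$ and $\nu_{ab}=0$. For any other $z$, its neighbours in $X_a$ and $X_b$ are adjacent exactly when $\nu_{ab}(z)=1$. Hence $t_{ab}(z)=(\nu_{ab}(z)-1/3)/64$. So $t_{ab}-\nu_{ab}/64$ is constant on fibres, and $E_2t_{ab}=E_2\nu_{ab}/64$.

Contract the two $E_1$-legs of $K^\dagger$ with $\mathbf 1_{X_1}-\mathbf 1_{X_2}$ and $\mathbf 1_{X_3}-\mathbf 1_{X_4}$. The result is $E_2h/64$, where
$$h=\nu_{13}-\nu_{14}-\nu_{23}+\nu_{24}.$$
The vector $\{1,3\}-\{1,4\}-\{2,3\}+\{2,4\}$ has eigenvalue $1$ in the Petersen graph. Its lift $h$ therefore has eigenvalue $2$ in the line graph. As $h$ takes the value $2$ at $\{\{1,3\},\{2,4\}\}$, we have $E_2h=h\ne0$. Thus $K^\dagger\ne0$.

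**(3) Parameters only.** Assume that $A_1,\dots,A_6$ are symmetric and that
$$\begin{aligned}A_iA_j&\in\operatorname{span}\{A_{|i-j|},\,A_{\min(i+j,\,8-i-j)}\}\qquad(1\le i,j\le4),\\ A_1A_5,\ A_1A_6&\in\operatorname{span}\{A_5,A_6\}.\end{aligned}\tag{3.10}$$
These conditions say that certain intersection numbers vanish. Each is a planar scaffold equation $A_iA_j=\sum_k(A_iA_j)\circ A_k$, summed over the permitted $k$. Its dual $E_i\circ E_j=\sum_k(E_i\circ E_j)E_k$ says that the corresponding Krein parameters vanish.

The hypotheses can be satisfied. For example, take the translation scheme on $\mathbb Z_8\times\mathbb Z_2$ in which $\mathbb Z_8\times\{0\}$ is partitioned by cyclic distance and $\mathbb Z_8\times\{1\}$ by parity.

We claim that the hypotheses imply $p_{45}^6=0$. They give $k_4=1$, $A_1A_4=A_3$ and $A_2A_4=A_2$, so $p_{22}^4\ne0$. If $k_1=1$, then
$$A_2=A_1(A_1A_2)\in\operatorname{span}\{A_1^2,A_1A_3\}=\operatorname{span}\{A_0,A_4\},$$
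which is absurd. Any two $R_1$-neighbours of a point are in relation $R_2$, and $p_{22}^2=0$. Therefore $k_1=2$.

So $R_1$ is a union of cycles, and $R_2$ and $R_4$ are given by two and four steps along these cycles. Since $k_4=1$, the cycles have length $8$. In particular,
$$2A_4=(A_1^2-2I)^2-2I.\tag{3.11}$$
Multiplication by $A_1$ acts on $\operatorname{span}\{A_5,A_6\}$ by a diagonalizable integer matrix. Taking row sums shows that one eigenvalue is $2$. The other is then an integer eigenvalue of the octagon, namely $0$ or $\pm2$. By (3.11), $A_4$ acts as the identity on this span. This proves the claim.

To refute the dual implication, we use the vertex set of a Praeger–Xu graph [PX89]:
$$X=\{(y;a,b):\ y\in\mathbb Z_8,\ a,b\in\{\pm1\}\}.$$
Regard $a$ and $b$ as signs on the edges $\{y-1,y\}$ and $\{y,y+1\}$ of an octagon. Let $\Gamma$ be generated by the symmetries of the octagon and the sign changes on its edges. Any two points are exchanged by sign changes, preceded by a reflection if they lie over different vertices. So $\Gamma$ is generously transitive.

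The group has eight orbits on pairs: three over equal vertices, two over adjacent vertices, and one for each of the distances $2,3,4$. These orbits form a symmetric scheme with property $(S)$.

Let $f_y$ and $g_y$ be the functions $a$ and $b$ on the fibre over $y$, extended by zero. For $0\le j\le4$, let $V_j$ be spanned by the functions $e^{\pm2\pi\mathrm i jy/8}$. Put
$$V_5=\operatorname{span}_y\{g_y+f_{y+1}\},\qquad V_6=\operatorname{span}_y\{g_y-f_{y+1}\},\qquad V_7=\operatorname{span}_y\{f_yg_y\}.$$
These eight nonzero invariant subspaces decompose $\mathbb C^X$ orthogonally. The Bose–Mesner algebra has dimension eight, so they are its eigenspaces.

The products of $V_0,\dots,V_4$ obey the dual of the first line of (3.10). The space $V_5\oplus V_6$ is stable under multiplication by functions of $y$, which gives the dual of the second line. But multiplication by $(-1)^y\in V_4$ maps $V_5$ onto $V_6$. Hence $q_{45}^6\ne0$. ∎

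Theorems 3.5 and 3.6 prove the Main Theorem.

## 4. Appendix

The first two obstructions can be read from the automorphism group when crossings can be removed. Say that a symmetric scheme *generates the crossing* if $\sum_{x,y}x\otimes y\otimes x\otimes y$ is a linear combination of planar scaffolds. Jones and Curtin [Cur03] showed that a planar algebra of this kind contains all invariant tensors. Ren [Ren19] proved that the Kneser graphs $KG_{n,2}$ with $n\ge5$ generate the crossing. The proof below uses his device of drawing the whole structure as a diagram.

**Proposition 4.1.** *Suppose that a symmetric scheme with automorphism group $\Gamma$ generates the crossing.*

1. *It satisfies the duals of all identities if and only if $\Gamma$ is generously transitive.*
2. *Suppose that $q_{ij}^k=0$, and let $\Delta$ be the triangle with weights $A_i,A_j,A_k$. The duals of the implications $\Delta=0\Rightarrow\Delta\circ D=0$ hold for all planar scaffolds $D$ of order three if and only if $(V_i\otimes V_j\otimes V_k)^\Gamma=0$.*

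**Proof.** Take the complete graph on $X$, and give each edge the adjacency matrix of its own relation. Attach roots to $x_1,\dots,x_\ell$ by edges of weight $I$. The maps that contribute to this scaffold are exactly the automorphisms, so it equals
$$\sum_{g\in\Gamma}gx_1\otimes\cdots\otimes gx_\ell.$$
Draw it in a disc and replace each crossing by a combination of planar scaffolds. This shows that the planar scaffolds span all $\Gamma$-invariant tensors.

For $\ell=2$, property $(S)$ now says that all invariant matrices are symmetric, which is generous transitivity. So (1) follows from Theorem 3.5.

For (2), draw $\Delta$ around $D$. The dual is $(E_i\otimes E_j\otimes E_k)D^\dagger$, and these tensors span $(V_i\otimes V_j\otimes V_k)^\Gamma$. ∎

## References

[BCN89] A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

[CFI92] J.-Y. Cai, M. Fürer and N. Immerman, *An optimal lower bound on the number of variables for graph identification*, Combinatorica **12** (1992).

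[CGS78] P. J. Cameron, J.-M. Goethals and J. J. Seidel, *The Krein condition, spherical designs, Norton algebras and permutation groups*, Indag. Math. **40** (1978).

[Cur03] B. Curtin, *Some planar algebras related to graphs*, Pacific J. Math. **209** (2003).

[Del73] P. Delsarte, *An algebraic approach to the association schemes of coding theory*, Philips Res. Rep. Suppl. **10** (1973).

[Duf65] R. J. Duffin, *Topology of series-parallel networks*, J. Math. Anal. Appl. **10** (1965).

[GRV16] A. Goodall, G. Regts and L. Vena, *Matroid invariants and counting graph homomorphisms*, Linear Algebra Appl. **494** (2016).

[Jae95] F. Jaeger, *On spin models, triply regular association schemes, and duality*, J. Algebraic Combin. **4** (1995).

[LTTW21] X. Liang, Y.-Y. Tan, H. Tanaka and T. Wang, *A duality of scaffolds for translation association schemes*, arXiv:2110.15848.

[Mar21] W. J. Martin, *Scaffolds: a graph-theoretic tool for tensor computations related to Bose–Mesner algebras*, Linear Algebra Appl. **619** (2021).

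[PX89] C. E. Praeger and M.-Y. Xu, *A characterization of a class of symmetric graphs of twice prime valency*, European J. Combin. **10** (1989).

[Ren19] Y. Ren, *A generating problem for subfactors*, arXiv preprint, 2019.

[Rob22] D. E. Roberson, *Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree*, arXiv:2206.10321.

[Suz98] H. Suzuki, *Imprimitive Q-polynomial association schemes*, J. Algebraic Combin. **7** (1998).

[Whi33] H. Whitney, *2-isomorphic graphs*, Amer. J. Math. **55** (1933).
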